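\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}

\title{Localized frames on Euclidean balls from cubes and polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

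\begin{abstract}
We give a short proof of the energy concentration theorem of Hughes, Israel and Mayeli. It provides a unit-norm frame for $L^2(B_d(R))$ whose elements, apart from a small exceptional family, are localized in frequency inside or outside a given set $S$. Our frame consists of dilated, translated and modulated copies of one window, together with orthonormal polynomials on unit cells along the boundary. The proof rests on Parseval's identity, Bessel's inequality and Taylor's formula. It needs no Gevrey calculus and no analysis on the sphere, and it saves one logarithm. As in the original proof, the frame is dilated and modulated to match the size and position of $S$. A separate argument shows that some dependence on $S$ is unavoidable if the constants are to be uniform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
Let $B_d(R)\subset\R^d$ be the ball of radius $R$ about the origin, and let $S\subset\R^d$ be bounded and measurable. The extent to which functions supported in the ball can have their frequencies in $S$ is described by the spatio--spectral limiting operator
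\[
T_R=P_{B_d(R)}B_SP_{B_d(R)},\qquad P_Ff=\mathbf 1_Ff,\qquad B_Sf=\mathcal F^{-1}(\mathbf 1_S\mathcal Ff).
\]
Its eigenfunctions are rarely explicit, and they change with the shape of $S$. It is therefore useful to have a concrete frame on most of whose elements $T_R$ acts almost as $0$ or as $1$.

Hughes, Israel and Mayeli \cite{HIM} constructed such a frame in every dimension $d\ge2$. The difficulty lies at the boundary, where a Whitney decomposition continued to all scales has too many cubes. They overcome it with thin curved sectors, phases that are linear in geodesic coordinates, and a calculus of Gevrey functions on the sphere.

Our observation is that the boundary packets need not be smooth or follow the boundary. If $S\subset B_d(1)$, they only have to be almost orthogonal to the waves $e^{i\xi\cdot x}$ with $|\xi|\le1$. On a set of bounded diameter these waves are very close to polynomials. So orthonormal polynomials will do, whatever the shape of the set.

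\subsection{Main results}
We measure the boundary of $S$ as in \cite{HIM}.

\begin{definition}[Minkowski content]
For $0<\eta\le1$ and a bounded set $X\subset\R^d$ with at least two points, put
\[
X_t=\{x:\dist(x,X)\le t\},\qquad
\cM^{d-\eta}(X)=\sup_{0<t\le\diam(X)}t^{-\eta}|X_t|.
\]
\end{definition}

For $s>1$, and with $\rho=R\cdot\diam(S)$, our error term is
\begin{equation}\label{eq:G}
G_\eta(S,R,\varepsilon)=\cM^{d-\eta}(\partial S)\,R^{d-\eta}
\Bigl(\rho^{\eta-1}\log(\rho/\varepsilon)^{sd}+\log(\rho/\varepsilon)^{s\eta}\Bigr).
\end{equation}
The error term $H_\eta$ of \cite{HIM} is obtained by raising the exponent $sd$ to $sd+1$ and, when $\eta=1$, dropping the second summand. Thus $G_\eta\le2H_\eta$ for $\rho\ge2$ and $\varepsilon\le1/2$.

\begin{theorem}[Energy concentration]\label{thm:main}
Let $d\ge2$, $\xi_0\in\R^d$, and $R,\Delta>0$ with $R\Delta\ge2$. There is a unit-norm frame $\{\psi_\nu\}_{\nu\in\cI}$ for $L^2(B_d(R))$, with frame bounds $1$ and $1+4(6\pi)^d$, that has the following property. Let $s>1$, $0<\eta\le1$ and $0<\varepsilon\le1/2$. Let $S$ be a measurable set with $\cM^{d-\eta}(\partial S)<\infty$, $R\cdot\diam(S)\ge2$, and
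\begin{equation}\label{eq:position}
S\subset B_d(\xi_0,\Delta),\qquad \diam(S)\ge\Delta/2.
\end{equation}
Then $\cI$ can be partitioned into sets $\cI_1,\cI_2,\cI_3$ with $\#\cI_3\lesssim_{d,s,\eta}G_\eta(S,R,\varepsilon)$ and
\begin{equation}\label{eq:energy}
\sum_{\nu\in\cI_1}\|\widehat{\psi_\nu}\|_{L^2(S)}^2+
\sum_{\nu\in\cI_2}\|\widehat{\psi_\nu}\|_{L^2(\R^d\setminus S)}^2\le\varepsilon^2.
\end{equation}
\end{theorem}

Condition \eqref{eq:position} excludes no bounded set, since one may take $\xi_0\in S$ and $\Delta=\diam(S)$. The frame depends on $S$ only through $\xi_0$ and $\Delta$, and it does not depend on $\varepsilon$, $\eta$ or $s$.

The order of the quantifiers needs a comment. The statement of \cite[Theorem 1.2]{HIM} introduces the frame before the set $S$. Its proof, at the start of \cite[Section 3]{HIM}, dilates and modulates the frame according to $S$, and this is the dependence recorded in \eqref{eq:position}. Theorem \ref{thm:main} therefore contains the theorem proved there. We do not prove the literal reading, in which one frame serves every $S$ with a constant independent of $S$, because that reading is false.

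\begin{proposition}[No frame serves all translates]\label{prop:no}
Let $d\ge2$ and $R\ge2$, and let $\{\psi_\nu\}$ be any unit-norm frame for $L^2(B_d(R))$. There is $c>0$ such that, for each sufficiently small $\varepsilon$, some translate $S$ of $[0,1)^d$ has the following property: every partition satisfying \eqref{eq:energy} has $\#\cI_3\ge c\,\varepsilon^{-2/(3d)}$.
\end{proposition}

By comparison, $H_1(S,R,\varepsilon)$ is the same for all these translates and grows only like a power of $\log(1/\varepsilon)$. If the implied constant may depend on $S$, then one frame does serve every $S$; see Remark \ref{rem:fixed}. Proposition \ref{prop:no} plays no part in the proof of Theorem \ref{thm:main}.

The two spectral results of \cite{HIM} follow, with the smaller error term. We write $\lambda_k(T_R)$ for the eigenvalues of $T_R$, repeated according to multiplicity.

\begin{corollary}[Plunge region and eigenvalue counting]\label{cor:spectral}
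Let $d\ge2$, $s>1$ and $0<\eta\le1$. Let $S$ be bounded and measurable, with $\cM^{d-\eta}(\partial S)<\infty$ and $R\cdot\diam(S)\ge2$. If $0<\varepsilon\le1/2$ and $\varepsilon\le\theta\le1-\varepsilon$, then
\begin{align*}
\#\{k:\varepsilon<\lambda_k(T_R)<1-\varepsilon\}&\lesssim_{d,s,\eta}G_\eta(S,R,\varepsilon),\\
\Bigl|\#\{k:\lambda_k(T_R)>\theta\}-(2\pi)^{-d}|B_d(R)||S|\Bigr|&\lesssim_{d,s,\eta}G_\eta(S,R,\varepsilon).
\end{align*}
\end{corollary}

\subsection{Relation to previous work}
The spectral theory of limiting operators began with Slepian, Pollak and Landau \cite{SP,LP}. The wave packet method was introduced by Israel \cite{Israel} for intervals, and was extended to cubes in \cite{IM}, to the disk in \cite{HIM-disk}, and to balls in \cite{HIM}. The last paper is the closest to ours, and we know of no other proof of its main theorem.

From \cite{HIM} we keep the division into interior and boundary packets at the unit scale. We also keep the sorting of interior packets by the position of their frequency relative to $\partial S$, and the resulting lattice point count. Two things change. Our interior cutoffs are copies of one function and do not form a partition of unity, so only one Fourier transform has to be estimated. Our boundary packets are polynomials, and their entire analysis is Lemma \ref{lem:boundary}. This removes the spherical caps and charts, the radial and angular partitions of unity, the product and composition laws for Gevrey classes, the infinitely many boundary scales, and the oscillatory integral estimate for curved packets. The trace bound of \cite{HIM-trace}, which \cite{HIM} uses for eigenvalue counting, is not needed either.

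The individual tools are classical. The window is an infinite convolution of the kind used by Ingham \cite{Ingham}; see also \cite[Theorem 1.3.5]{Hormander}. The frame identity for the interior packets is that of the painless expansions of Daubechies, Grossmann and Meyer \cite{DGM}, with windows of varying size as in \cite{BDJHV}. Piecewise polynomial bases, with coefficients estimated by vanishing moments and Taylor's formula, appear in Alpert's work \cite{Alpert}.

A second line of work bounds the plunge region through Schatten quasi-norms. Marceca, Romero and Speckbacher \cite{MRS} and Kulikov and Dam Larsen \cite{KL} cut the domain into dyadic cubes down to a threshold scale and treat the remaining layer separately, as we do. Azimifard \cite{Az} and Azimifard, Hughes, Israel and Mayeli \cite{AHIM} estimate the singular values coming from that layer by Taylor expansion. Lemma \ref{lem:boundary} is a counterpart of this estimate for a fixed basis. For fixed $S$ and $\log(1/\varepsilon)\lesssim R$, the plunge bound of \cite{AHIM} is sharper than Corollary \ref{cor:spectral}, and we claim no advance on that problem. Such bounds give localization of the eigenfunctions of $T_R$. They do not give Theorem \ref{thm:main}, where the frame is chosen without knowing the shape of $S$.

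\subsection{Organization of the paper}
Section \ref{sec:notation} contains a lattice point count and the window. Section \ref{sec:frame} defines the frame, and Section \ref{sec:energy} proves the energy estimate. Theorem \ref{thm:main} and Corollary \ref{cor:spectral} are deduced in Section \ref{sec:proofs}. Section \ref{sec:no} proves Proposition \ref{prop:no}.

\section{Definitions and notation}\label{sec:notation}

Unless stated otherwise, constants $c,C>0$ and those implied by $\lesssim$ depend only on $d$ and $s$. The closed ball with center $x$ and radius $t$ is $B_d(x,t)$. Functions on a subset of $\R^d$ are extended by zero, and
\[
\mathcal Ff(\xi)=\widehat f(\xi)=(2\pi)^{-d/2}\int f(x)e^{-ix\cdot\xi}\,dx.
\]
A \emph{unit-norm frame} with bounds $0<A\le B<\infty$ is a family of unit vectors $\psi_\nu$ in a Hilbert space such that $A\|f\|^2\le\sum_\nu|\langle f,\psi_\nu\rangle|^2\le B\|f\|^2$ for every $f$ in that space.

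\begin{lemma}\label{lem:lattice}
Let $S\subset B_d(1)$ have diameter at least $1/2$, and let $M=\cM^{d-\eta}(\partial S)$. Then $M\gtrsim1$, and for $r>0$ and $L\ge d$,
\[
\#\{m\in\Z^d:\dist(m,r\partial S)\le L\}\lesssim Mr^{d-\eta}L^\eta+L^d.
\]
\end{lemma}

\begin{proof}
Since $\diam(\partial S)=\diam(S)$, we have $|(\partial S)_t|\le Mt^\eta$ for $t\le1/2$. In particular $M\ge|B_d(1/2)|$. For $t>1/2$ we have $(\partial S)_t\subset B_d(3t)$. Hence $|(\partial S)_t|\lesssim Mt^\eta+t^d$ for all $t>0$. The open unit cubes centered at the points being counted are disjoint and lie in $(r\partial S)_{2L}$, which has measure $r^d|(\partial S)_{2L/r}|$.
\end{proof}

\begin{lemma}[The window]\label{lem:window}
There is a function $g:\R^d\to[0,1]$, equal to $1$ on $[-\frac12,\frac12]^d$ and to $0$ outside $[-1,1]^d$, such that for all $s>1$, $L>0$ and $u\in\R^d$,
\begin{equation}\label{eq:tails}
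\sum_{\substack{m\in\Z^d\\|u-m|>L}}|\widehat g(u-m)|^2\lesssim e^{-cL^{1/s}},
\qquad
\int_{|v|>L}|\widehat g(v)|^2\,dv\lesssim e^{-cL^{1/s}}.
\end{equation}
\end{lemma}

\begin{proof}
For $k\ge1$ let $a_k=a/(k\log^2(k+1))$, with $a$ chosen so that $\sum a_k=1/4$. Let $\mu$ be the law of $\sum a_kU_k$, where the $U_k$ are independent and uniformly distributed on $[-1,1]^d$. As $\mu$ is a probability measure on $[-\frac14,\frac14]^d$, the function $g=\mathbf 1_{[-3/4,3/4]^d}*\mu$ takes the required values. With $t=\max_j|v_j|$,
\[
|\widehat g(v)|\le\prod_{k\ge1}\Bigl|\frac{\sin(a_kt)}{a_kt}\Bigr|
\le\exp\bigl(-\#\{k:a_kt\ge e\}\bigr)\lesssim e^{-c|v|^{1/s}},
\]
because $a_k\gtrsim k^{-s}$. So $|\widehat g(v)|^2\lesssim e^{-cL^{1/s}}e^{-c|v|^{1/s}}$ for $|v|>L$. The last factor is integrable, and its sums over translates of $\Z^d$ are uniformly bounded.
\end{proof}

\section{Wave packet frames on the ball}\label{sec:frame}

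In this section and the next, $R\ge2$, $\xi_0=0$ and $\Delta=1$.

\subsection{Interior cubes and boundary cells}
The function $\delta(x)=R-|x|$ is $1$-Lipschitz, and
\begin{equation}\label{eq:shell}
|\{x:|\delta(x)|\le t\}|\lesssim R^{d-1}t\qquad(0<t\le8dR).
\end{equation}
A \emph{grid cube} of side $r$ is a set $Q=r(n+[0,1)^d)$ with $n\in\Z^d$. We write $x_Q$ for its center and $2Q$ for the closed concentric cube of side $2r$. The cutoff
\[
g_Q(x)=g\bigl((x-x_Q)/r\bigr)
\]
equals $1$ on $Q$ and vanishes outside $2Q$.

For $r\in\{1,2,4,\dots\}$, let $\cW_r$ be the set of grid cubes of side $r$ with
\[
2dr\le\delta(x_Q)\le7dr.
\]
It is empty when $r>R$. The members of $\cW=\bigcup_r\cW_r$ are the \textbf{interior cubes}. Next, cut the layer $\Gamma=\{0\le\delta<3d\}$ along the grid cubes of side $1$. The pieces of positive measure are the \textbf{boundary cells}, and $\cE$ denotes their collection.

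\begin{lemma}\label{lem:geometry}
We have $\#\cW_r\lesssim(R/r)^{d-1}$ and $\#\cE\lesssim R^{d-1}$. The function $w=\sum_{Q\in\cW}g_Q^2$ vanishes outside $B_d(R)$, is at most $4\cdot3^d$, and is at least $1$ on $B_d(R)\setminus\Gamma$.
\end{lemma}

\begin{proof}
If $Q\in\cW_r$, then every point of $2Q$ is within $dr$ of $x_Q$, so
\begin{equation}\label{eq:depth}
dr\le\delta\le8dr\quad\text{on }2Q.
\end{equation}
A unit grid cube meeting $\Gamma$ lies in $\{|\delta|\le4d\}$. Both counts now follow from \eqref{eq:shell} by comparing volumes.

By \eqref{eq:depth}, the cubes $2Q$ lie in the ball, and those containing a given point have at most four different sizes. At most $3^d$ of each size contain the point, so $w\le4\cdot3^d$. Finally, if $\delta(x)\ge3d$, choose a dyadic $r\ge1$ with $3dr\le\delta(x)<6dr$. The grid cube of side $r$ containing $x$ belongs to $\cW_r$, so $w(x)\ge1$.
\end{proof}

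\subsection{Wave packets in $L^2(B_d(R))$}
Put $\gamma=\|g\|_2^{-1}$, so that $2^{-d}\le\gamma^2\le1$. The \textbf{interior packets} are the unit vectors
\[
\psi_{Q,m}(x)=\gamma\,r^{-d/2}g_Q(x)\,e^{im\cdot x/r},\qquad Q\in\cW_r,\quad m\in\Z^d.
\]

For $E\in\cE$, list the monomials $x^\alpha$, $\alpha\in\N_0^d$, in order of nondecreasing degree $|\alpha|$. They are linearly independent in $L^2(E)$ because $|E|>0$, and their span is dense by the Weierstrass theorem. The Gram--Schmidt process turns them into an orthonormal basis $\{\psi_{E,\alpha}\}$ of $L^2(E)$. These are the \textbf{boundary packets}. Each is computed from finitely many moments of $E$, and
\begin{equation}\label{eq:moments}
\langle\psi_{E,\alpha},q\rangle_{L^2(E)}=0\quad\text{for every polynomial $q$ of degree less than }|\alpha|.
\end{equation}
The index set $\cI$ is the disjoint union of $\cI^{\mathrm{int}}=\cW\times\Z^d$ and $\cI^{\mathrm{bdry}}=\cE\times\N_0^d$.

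\subsection{Frame property}
\begin{lemma}\label{lem:frame}
The family $\{\psi_\nu\}_{\nu\in\cI}$ is a unit-norm frame for $L^2(B_d(R))$ with bounds $1$ and $1+4(6\pi)^d$.
\end{lemma}

\begin{proof}
Let $f\in L^2(B_d(R))$. For $Q\in\cW_r$, Parseval's identity on a cube of side $2\pi r$ containing $2Q$ gives $\sum_m|\langle f,\psi_{Q,m}\rangle|^2=(2\pi)^d\gamma^2\|fg_Q\|_2^2$. The boundary packets form an orthonormal basis of $L^2(\Gamma)$. Therefore
\[
\sum_{\nu\in\cI}|\langle f,\psi_\nu\rangle|^2=\int_{B_d(R)}|f|^2\bigl(\mathbf 1_\Gamma+(2\pi)^d\gamma^2w\bigr)\,dx.
\]
By Lemma \ref{lem:geometry}, the weight lies between $1$ and $1+4(6\pi)^d$.
\end{proof}

\section{Fourier localization and energy concentration estimates}\label{sec:energy}

We now prove the normalized form of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:energy}
Let $s>1$, $0<\eta\le1$ and $0<\varepsilon\le1/2$. Let $S\subset B_d(1)$ be measurable, with $\diam(S)\ge1/2$ and $M=\cM^{d-\eta}(\partial S)<\infty$. The frame of Section \ref{sec:frame} admits a partition satisfying \eqref{eq:energy} and
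\[
\#\cI_3\lesssim_{d,s,\eta}M\Bigl(R^{d-1}\log(R/\varepsilon)^{sd}+R^{d-\eta}\log(R/\varepsilon)^{s\eta}\Bigr).
\]
\end{proposition}

The partition depends on a single integer $L\ge d$, which is chosen in \S\ref{sec:choice}.

\subsection{Analysis of interior packets}
For $Q\in\cW_r$ and $m\in\Z^d$, place $(Q,m)$ in
\[
\cI_1^{\mathrm{int}}\ \text{ if }B_d(m,L)\cap rS=\varnothing,\qquad
\cI_2^{\mathrm{int}}\ \text{ if }B_d(m,L)\subset rS,\qquad
\cI_3^{\mathrm{int}}\ \text{ otherwise}.
\]
Sums over $r$ below run over the dyadic numbers in $[1,R]$.

\begin{lemma}\label{lem:interior}
We have $\#\cI_3^{\mathrm{int}}\lesssim R^{d-1}\bigl(L^d+ML^\eta\sum_rr^{1-\eta}\bigr)$ and
\[
\sum_{\nu\in\cI_1^{\mathrm{int}}}\|\widehat{\psi_\nu}\|_{L^2(S)}^2+
\sum_{\nu\in\cI_2^{\mathrm{int}}}\|\widehat{\psi_\nu}\|_{L^2(\R^d\setminus S)}^2\lesssim R^de^{-cL^{1/s}}.
\]
\end{lemma}

\begin{proof}
If $(Q,m)\in\cI_3^{\mathrm{int}}$, the ball $B_d(m,L)$ meets both $rS$ and its complement, so it meets $r\partial S$. Lemmas \ref{lem:lattice} and \ref{lem:geometry} give
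\[
\#\cI_3^{\mathrm{int}}\lesssim\sum_r(R/r)^{d-1}\bigl(Mr^{d-\eta}L^\eta+L^d\bigr).
\]
This is the first claim, since $\sum_rr^{1-d}\le2$.

Now fix $Q\in\cW_r$. We have $|\widehat{\psi_{Q,m}}(\xi)|=\gamma r^{d/2}|\widehat g(r\xi-m)|$, so for every measurable $X$,
\[
\|\widehat{\psi_{Q,m}}\|_{L^2(X)}^2\le\int_{rX}|\widehat g(u-m)|^2\,du.
\]
In each term to be estimated, $|u-m|>L$ on the whole domain of integration. For $\cI_1^{\mathrm{int}}$, sum over $m$ under the integral, and use the first bound in \eqref{eq:tails} and $|rS|\lesssim r^d$. For $\cI_2^{\mathrm{int}}$, there are $\lesssim r^d$ values of $m$, as they lie in $B_d(r)$, and the second bound in \eqref{eq:tails} applies to each. Thus $Q$ contributes $\lesssim r^de^{-cL^{1/s}}$. Finally, $\sum_rr^d\,\#\cW_r\lesssim R^d$.
\end{proof}

\subsection{Analysis of boundary packets}
Place $(E,\alpha)$ in $\cI_1^{\mathrm{bdry}}$ if $|\alpha|\ge L$, and in $\cI_3^{\mathrm{bdry}}$ otherwise.

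\begin{lemma}\label{lem:boundary}
We have $\#\cI_3^{\mathrm{bdry}}\lesssim R^{d-1}L^d$ and
\[
\sum_{\nu\in\cI_1^{\mathrm{bdry}}}\|\widehat{\psi_\nu}\|_{L^2(S)}^2\lesssim R^{d-1}e^{-2L}.
\]
\end{lemma}

\begin{proof}
There are $\lesssim R^{d-1}$ cells and at most $L^d$ multiindices with $|\alpha|<L$, which gives the count. Fix a cell $E$, a point $x_0\in E$, and $\xi\in S$. On $E$ we have $|\xi\cdot(x-x_0)|\le d$. Hence the Taylor polynomial $q$ of $e_\xi(x)=e^{i\xi\cdot x}$ at $x_0$, of order $L-1$, satisfies $|e_\xi-q|\le d^L/L!\lesssim e^{-L}$ on $E$. By \eqref{eq:moments} and Bessel's inequality,
\[
(2\pi)^d\sum_{|\alpha|\ge L}|\widehat{\psi_{E,\alpha}}(\xi)|^2
=\sum_{|\alpha|\ge L}|\langle\psi_{E,\alpha},e_\xi-q\rangle_{L^2(E)}|^2
\le\|e_\xi-q\|_{L^2(E)}^2\lesssim e^{-2L}.
\]
Integrate over $\xi\in S$ and sum over the cells.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}\label{sec:choice}
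Let $\cI_j=\cI_j^{\mathrm{int}}\cup\cI_j^{\mathrm{bdry}}$ for $j=1,3$, and let $\cI_2=\cI_2^{\mathrm{int}}$. Write $\ell=\log(R/\varepsilon)>1$ and take $L=\lceil C_0\ell^s\rceil$ with $C_0\ge d$. By Lemmas \ref{lem:interior} and \ref{lem:boundary}, the left side of \eqref{eq:energy} is at most $CR^de^{-cL^{1/s}}$. If $C_0$ is large in terms of $d$ and $s$, this is at most $R^de^{-d\ell}=\varepsilon^d\le\varepsilon^2$. The same lemmas and the bound $M\gtrsim1$ give
\[
\#\cI_3\lesssim MR^{d-1}\Bigl(\ell^{sd}+\ell^{s\eta}\sum_rr^{1-\eta}\Bigr).
\]
If $\eta<1$, the sum is $\lesssim_\eta R^{1-\eta}$. If $\eta=1$, it is $\lesssim\ell$, and $\ell^{s+1}\le\ell^{sd}$. \qed

\begin{remark}\label{rem:fixed}
The same frame works for every $S$ with $S\subset B_d(b)$ and $\diam(S)\ge1/b$, if the constants may also depend on $b\ge2$. In Lemma \ref{lem:lattice} the threshold $1/2$ becomes $1/b$, in Lemma \ref{lem:interior} one uses $rS\subset B_d(br)$, and in Lemma \ref{lem:boundary} the Taylor remainder becomes $(bd)^L/L!$. Nothing else changes.
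\end{remark}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:spectral}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\xi_0=0$ and $\Delta=1$. Then $R/2\le\rho\le2R$ and $R,\rho\ge2$, so the bound in Proposition \ref{prop:energy} is comparable to $G_\eta(S,R,\varepsilon)$. That proposition and Lemma \ref{lem:frame} give the theorem.

In general, take the frame just constructed for $B_d(R\Delta)$ and apply the unitary map $\psi\mapsto\Delta^{d/2}e^{i\xi_0\cdot x}\psi(\Delta x)$ onto $L^2(B_d(R))$. It turns \eqref{eq:energy} for $S'=(S-\xi_0)/\Delta$ into \eqref{eq:energy} for $S$. Since $\cM^{d-\eta}$ is translation invariant and homogeneous of degree $d-\eta$, we have $G_\eta(S',R\Delta,\varepsilon)=G_\eta(S,R,\varepsilon)$.
\end{proof}

The next argument is a variant of the counting lemmas in \cite{Israel,MRS}.

\begin{proof}[Proof of Corollary \ref{cor:spectral}]
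Apply Theorem \ref{thm:main} with $\xi_0\in S$ and $\Delta=\diam(S)$. On $L^2(B_d(R))$, the operator $T_R$ is a positive contraction with trace $(2\pi)^{-d}|B_d(R)||S|$, and
\[
\langle T_R\psi,\psi\rangle=\|\widehat\psi\|_{L^2(S)}^2,\qquad
\langle(I-T_R)\psi,\psi\rangle=\|\widehat\psi\|_{L^2(\R^d\setminus S)}^2.
\]
Let $\{f_k\}$ be an orthonormal basis of eigenfunctions, with eigenvalues $\lambda_k$, and put $h(\lambda)=\min\{1,\lambda/\varepsilon,(1-\lambda)/\varepsilon\}$. The lower frame bound and \eqref{eq:energy} give
\[
\sum_kh(\lambda_k)\le\sum_{k,\nu}h(\lambda_k)|\langle f_k,\psi_\nu\rangle|^2
=\sum_\nu\langle h(T_R)\psi_\nu,\psi_\nu\rangle\le\#\cI_3+\varepsilon.
\]
The right side is $\lesssim_{d,s,\eta}G_\eta$, because $G_\eta\gtrsim1$ by Lemma \ref{lem:lattice} and scaling. The first estimate follows since $h=1$ on $(\varepsilon,1-\varepsilon)$. For the second, note that $h(\lambda)\ge\lambda$ on $[0,\theta]$ and $h(\lambda)\ge1-\lambda$ on $(\theta,1]$. Hence $|\mathbf 1_{(\theta,1]}(\lambda_k)-\lambda_k|\le h(\lambda_k)$, and we sum over $k$.
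\end{proof}

\section{Proof of Proposition \ref{prop:no}}\label{sec:no}

This is the only place where curvature matters. Let $\sigma$ be normalized surface measure on the unit sphere, and let $\Phi(\xi)=\int e^{i\omega\cdot\xi}\,d\sigma(\omega)$. The function $\Phi$ is $1$-Lipschitz, and it satisfies the classical bound $|\Phi(\xi)|\lesssim_d(1+|\xi|)^{-(d-1)/2}$; see \cite[Chapter VIII, \S3]{Stein}. In this section, constants may depend on $d$, $R$ and the frame bounds $A,B$.

Put $D=\lfloor\varepsilon^{-2/d}\rfloor$, and divide $\Lambda=[-D,D)^d$ into $N=(2D)^d$ unit grid cubes $S$. Suppose that each of them admits a partition satisfying \eqref{eq:energy} with $\#\cI_3\le K$. It suffices to show that $K+1\gtrsim D^{1/3}$. We do so by estimating
\[
Z=\sum_\nu\|\widehat{\psi_\nu}\|_{L^1(\Lambda)}^2
\]
from both sides.

\medskip
\noindent\emph{Upper bound.}
The frame inequality for $e^{i\xi\cdot x}\mathbf 1_{B_d(R)}$ gives $\sum_\nu|\widehat{\psi_\nu}(\xi)|^2\lesssim1$. For each cube $S$, every $\nu\in\cI_2$ has $\|\widehat{\psi_\nu}\|_{L^2(S)}^2\ge3/4$, so $\#\cI_2\lesssim1$. Thus $J_S=\cI_2\cup\cI_3$ has $\lesssim K+1$ elements.

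Let $b_{\nu,S}=\|\widehat{\psi_\nu}\|_{L^2(S)}$, so that $\sum_Sb_{\nu,S}^2\le1$. Separate the cubes with $\nu\in J_S$ from the others. The Cauchy--Schwarz inequality gives
\[
\|\widehat{\psi_\nu}\|_{L^1(\Lambda)}^2\le\Bigl(\sum_Sb_{\nu,S}\Bigr)^2
\le2\,\#\{S:\nu\in J_S\}+2N\sum_{S:\,\nu\notin J_S}b_{\nu,S}^2.
\]
Summing over $\nu$, and using \eqref{eq:energy} and $N\varepsilon^2\le2^d$, we get
\begin{equation}\label{eq:upper}
Z\lesssim N(K+1)+N^2\varepsilon^2\lesssim D^d(K+1).
\end{equation}

\medskip
\noindent\emph{Lower bound.}
Let $u_\nu=B_\Lambda\psi_\nu$ and $V=D^{-d}\sum_\nu|u_\nu|^2$. The operator $B_\Lambda$ is convolution with $D^d\kappa(D\,\cdot)$, where $\kappa(z)=\prod_j\frac{\sin z_j}{\pi z_j}$. The frame inequality for the function $y\mapsto D^d\kappa(D(x-y))\mathbf 1_{B_d(R)}(y)$ therefore reads
\[
A\int_{B_d(Dx,DR)}\kappa^2\le V(x)\le B\int_{B_d(Dx,DR)}\kappa^2.
\]
In particular $V$ is bounded, since $\kappa\in L^2$. If $|x|=R$, the domain of integration contains $B_d(x/R,1)\subset B_d(2)$, where $\kappa\gtrsim1$. So $V(x)\ge c_0$ for a constant $c_0>0$. If $|x|=R':=R+t/D$, the domain lies in $\{|z|\ge t\}$. We fix $t$, independently of $D$, so large that $V(x)\le c_0/2$ for such $x$. Then
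\begin{align*}
\frac{c_0}2D^d&\le\sum_\nu\int\bigl(|u_\nu(R\omega)|^2-|u_\nu(R'\omega)|^2\bigr)\,d\sigma(\omega)\\
&=(2\pi)^{-d}\sum_\nu\int_\Lambda\int_\Lambda\widehat{\psi_\nu}(\xi)\overline{\widehat{\psi_\nu}(\zeta)}
\bigl(\Phi(R(\xi-\zeta))-\Phi(R'(\xi-\zeta))\bigr)\,d\xi\,d\zeta.
\end{align*}
Since $d\ge2$, the two properties of $\Phi$ give
\[
|\Phi(Rv)-\Phi(R'v)|\lesssim\min\{|v|/D,\ |v|^{-1/2}\}\le D^{-1/3},\qquad v\ne0.
\]
Hence $Z\gtrsim D^{d+1/3}$. Comparison with \eqref{eq:upper} yields $K+1\gtrsim D^{1/3}$. \qed

\end{document}
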